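# First Tangencies of Paperfolding Horseshoes in Multidimensional Hénon Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the Hénon-type map attached to a paperfolding template is a full hyperbolic horseshoe. For every irreducible template, in any dimension, there is a threshold $a_*<8$. Above it the set of bounded orbits is uniformly hyperbolic and conjugate to a full shift. At the threshold there is a quadratic homoclinic tangency, and at every smaller parameter there are non-real periodic points. The constant $8$ is optimal. The same trichotomy holds for the four-dimensional symplectic coupled Hénon map with coupling $0<c\le1$. For this map, and for the templates that fold each direction once onto a common axis, the entropy is maximal exactly when $a\ge a_*$. The proofs use no computer assistance.

## 1. Introduction

Li, Fujioka and Shudo [1] recently used paperfolding templates to describe horseshoes in three and four dimensions. For their doubly and triply folded maps $f_{\rm II}$ and $f_{\rm IV}$, they obtained semi-conjugacies to full shifts when $a>5+2\sqrt5\approx9.47$. They left uniform hyperbolicity and conjugacy open. For the symplectic map $f_{\rm III}$, sufficient conditions for both properties were given in [2], where it was suggested that the horseshoe might persist up to an analogue of the planar first tangency.

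In the plane, the boundary of the horseshoe regime is understood. After the sufficient condition of Devaney and Nitecki [3], the orbit responsible for the first bifurcation was identified numerically by Sterling, Dullin and Meiss [4]. Bedford and Smillie [5] proved that a real Hénon map of maximal entropy is hyperbolic or has a tangency. Arai and Ishii [6] then determined the whole horseshoe locus, with computer assistance. These proofs rely on complex dynamics in two variables and on plane topology.

In higher dimensions, horseshoes have been constructed by cone conditions [2] and by continuation from the anti-integrable limit [7, 9]. Both methods give sufficient conditions. To our knowledge, the exact threshold has not been established for any of the maps $f_{\rm II}$, $f_{\rm III}$, $f_{\rm IV}$.

Here we find it for every irreducible template (Theorem 4.1), and for $f_{\rm III}$ with $0<c\le1$ (Theorem 4.3). The threshold lies in $(7.4,\,7.6)$ for $f_{\rm II}$ and in $(7.85,\,7.95)$ for $f_{\rm IV}$ (Theorem 4.2). For these three maps it is also the exact threshold of maximal entropy (Theorem 4.4).

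The method starts from the square-root iteration of Sterling and Meiss [8], which produces an orbit from its symbols but ceases to contract before the tangency is reached. We first replace the equations of motion by linear combinations of them. The coefficients come from the adjoint variational equation along the tangent orbit, and exactly one of them is negative. The resulting iteration contracts up to and including the threshold.

Section 2 proves this criterion, and Section 3 constructs the tangent orbit. Section 4 applies both to the Hénon-type maps. Section 5 lists what remains open.

## 2. Hyperbolic horseshoes via adjoint solutions

Let $B=(b_{vw})_{v,w\in\mathbb Z}$ be a nonnegative matrix with zero diagonal, all of whose row and column sums equal $2$. Assume that $b_{vw}=0$ for large $|v-w|$, and that $b_{v+n,w+n}=b_{vw}$ for some $n\ge1$. We call $w$ a *neighbor* of $v$ if $b_{vw}>0$; this relation need not be symmetric. We assume that $B$ is *irreducible*: any site can be reached from any other by steps to neighbors.

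We study the recurrence and its variational equation,
$$\Phi(u)_v:=u_v^2-(Bu)_v=a,\tag{1}$$
$$2u_v\eta_v=(B\eta)_v .\tag{2}$$
Let $X_a$ be the set of bounded real solutions of (1), with the product topology. Write $\sigma$ for the shift and $\|\cdot\|$ for the supremum norm. For $a\ge-1$ put
$$r=1+\sqrt{1+a},\qquad\text{so that}\qquad r^2=a+2r .$$
Every $u\in X_a$ satisfies $\|u\|^2\le a+2\|u\|$, hence $\|u\|\le r$.

**Definition 2.1 (Certificate).** A *certificate* at the site $o$ consists of a number $a_o$, a solution $\xi\in X_{a_o}$ with $|\xi_o|<1<|\xi_v|$ for $v\ne o$, and a sequence $\lambda$ such that
$$\lambda_o=-1,\qquad \lambda_v>0\ \ (v\neq o),\qquad S_o:=\sum_{v\ne o}\lambda_v<1,$$
$$2\xi_w\lambda_w=\sum_v\lambda_vb_{vw}\quad\text{for all }w.\tag{3}$$
When several sites are involved we write $\xi^o$ and $\lambda^o$. We put $t_o=\xi^o_o$.

**Proposition 1 (Coding up to the threshold).** *Suppose that there is a certificate at each site, chosen $n$-periodically, and let $a_*=\max_o a_o$. For $a\ge a_*$ there is a continuous surjection $\pi:\{\pm1\}^{\mathbb Z}\to X_a$ commuting with $\sigma^n$, with the following properties.*

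1. *If $a>a_*$, then $\pi$ is a homeomorphism, and (2) has no nonzero bounded solution along any $u\in X_a$.*
2. *If $a=a_*$, then $\pi$ is two-to-one over each $\xi^o$ with $a_o=a_*$, and one-to-one elsewhere. Along every other $u\in X_a$, equation (2) has no nonzero bounded solution. The map $\sigma^n$ is not expansive on $X_a$.*

*Proof.* For bounded $u$ and a certificate at $o$,
$$\Phi(u)_v-a_o=(u_v-\xi_v)^2+2\xi_v(u_v-\xi_v)-(B(u-\xi))_v .$$
Multiply by $\lambda_v$ and sum over $v$. The linear terms cancel by (3). Since $\sum_v\lambda_v=-(1-S_o)$, we obtain
$$\sum_v\lambda^o_v\,(\Phi(u)_v-a)=Q_o(u)+(1-S_o)(a-a_o)-(u_o-t_o)^2,\tag{4}$$
where
$$Q_o(u)=\sum_{v\ne o}\lambda^o_v\,(u_v-\xi^o_v)^2 .$$

Put $\kappa=\max_o\sqrt{S_o}<1$. The matrix with rows $\lambda^o$ differs from $-I$ by an operator of norm at most $\kappa^2$ on $\ell^\infty$, so it is invertible. Hence a bounded real $u$ belongs to $X_a$ if and only if
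$$(u_o-t_o)^2=Q_o(u)+(1-S_o)(a-a_o)\quad\text{for all }o.\tag{5}$$

For $a\ge a_*$ and $s\in\{\pm1\}^{\mathbb Z}$, define $T_s:\ell^\infty\to\ell^\infty$ by
$$T_s(u)_o=t_o+s_o\sqrt{Q_o(u)+(1-S_o)(a-a_o)} .$$
The triangle inequality in a weighted $\ell^2$ space gives
$$|T_s(u)_o-T_s(u')_o|\le\Big(\sum_{v\ne o}\lambda_v^o(u_v-u_v')^2\Big)^{1/2}\le\kappa\|u-u'\| .$$
Let $\pi(s)$ be the unique fixed point of $T_s$. By (5), $\pi$ maps onto $X_a$, and it commutes with $\sigma^n$. If $s^k\to s$, dominated convergence shows that every pointwise limit point of $\pi(s^k)$ is fixed by $T_s$. Thus $\pi$ is continuous.

The codes of $u\in X_a$ are the sequences with $s_o(u_o-t_o)\ge0$ for all $o$. By (5), $u_o=t_o$ holds if and only if $a=a_o$ and $u=\xi^o$. The sequences $\xi^o$ are distinct, because $o$ is the only site at which $|\xi^o_v|<1$. This proves the assertions about the fibers of $\pi$.

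Let $\eta$ be a bounded solution of (2) along $u\in X_a$. Differentiating (4) in the direction $\eta$ gives
$$(u_o-t_o)\eta_o=\sum_{v\ne o}\lambda_v^o(u_v-\xi_v^o)\eta_v .$$
By the Cauchy–Schwarz inequality and (5), the right side has modulus at most $\kappa|u_o-t_o|\,\|\eta\|$. If $u_o\ne t_o$ for all $o$, then $\|\eta\|\le\kappa\|\eta\|$, so $\eta=0$.

Finally, let $a=a_o=a_*$. Change a code of $\xi^o$ at one distant site to obtain $s$, and change $s$ at $o$ to obtain $s'$. Then $\pi(s)\ne\pi(s')$, while
$$\|\pi(s)-\pi(s')\|\le\frac{2\,|\pi(s)_o-t_o|}{1-\kappa}.$$
The right side tends to zero as the distant site recedes. Hence $\sigma^n$ is not expansive. ∎

## 3. Construction of the first tangency

Fix a site $o$. Let $N$ be the set of its neighbors, and let $P=\mathbb Z\setminus(N\cup\{o\})$. Put $\epsilon_v=-1$ on $N$ and $\epsilon_v=+1$ on $P$. We look for a solution with these signs. The pattern extends the planar one found in [4].

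**Definition 3.1 (Barrier).** Numbers $m_v\ge0$ $(v\ne o)$, equal to one constant for all large $|v|$, form a *barrier* at $a\ge3$ if
$$a-r\sum_{w\in N\cup\{o\}}b_{vw}+\sum_{w\in P}b_{vw}m_w\ \ge\ m_v^2\qquad(v\ne o).\tag{6}$$
A sequence $u$ *respects* the barrier if $\epsilon_v\operatorname{Re}u_v\ge m_v$ for all $v\neq o$.

The left side of (6) increases with $a$, so a barrier remains one at larger parameters. Taking the supremum in (6) shows that $m_v\le r$.

**Lemma 3.2.** *If no element of $X_a$ respects a given barrier at $a$, then (1) has a non-real periodic solution.*

*Proof.* Let $L$ be a large multiple of $n$. Regard $B$ as a matrix on $\mathbb Z/L$, with representatives centered at $o$. The inequalities (6) still hold. Consider the compact convex set
$$C=\{u\in\mathbb C^L:\ \|u\|\le r,\ \ \epsilon_v\operatorname{Re}u_v\ge m_v\ \text{ for }v\ne o\},$$
and let $\rho$ be a retraction of $\mathbb C^L$ onto $C$. For $v\ne o$, the number $a+(B\rho u)_v$ has real part at least $m_v^2$ and modulus at most $r^2$. Its principal square root is therefore continuous in $u$, with real part at least $m_v$ and modulus at most $r$.

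Define a self-map of $\mathbb C^L$ with components
$$u_o^2-a-(B\rho u)_o,\qquad u_v-\epsilon_v\sqrt{a+(B\rho u)_v}\quad(v\ne o).$$
It is a bounded perturbation of the proper map $(u_o^2,(u_v)_{v\ne o})$, which has degree two. Hence it has a zero. This zero lies in $C$, so it is an $L$-periodic solution of (1).

If these solutions were real for arbitrarily large $L$, a pointwise limit would be an element of $X_a$ respecting the barrier. ∎

We impose three conditions, which will be checked for each map in Section 4.

* **(H0)** No site of $N$ has a neighbor in $N$, and $b_{vo}\le1$ for all $v$.
* **(H1)** There is a barrier at $a=3$ with $m_w\ge\frac12$ for all $w\in P$.
* **(H2)** There is a barrier at $a=4$ with $m:=\inf m_v>1$. For this barrier there are numbers $0\le\ell_v\le\frac13$ $(v\neq o)$ such that
$$\sum_{v\ne o}\ell_vb_{vw}\le2m_w\ell_w\quad(w\in P),\qquad \sum_{v\ne o}\ell_vb_{vw}<b_{ow}\le2m_w\ell_w\quad(w\in N).$$

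**Proposition 2 (First tangency).** *Under (H0)–(H2) there is a certificate $(a_o,\xi,\lambda)$ at $o$, with $4<a_o<8$, having the following properties.*

1. *$\xi_v\to r$ as $|v|\to\infty$, and the bounded solutions of (2) along $\xi$ form a line.*
2. *The solutions of (1) near $\xi$ correspond to the zeros of a smooth function $g(t,a)$, where $t=u_o$. At $(t_o,a_o)$ we have $g=g_t=0$, $g_{tt}>0$ and $g_a<0$.*
3. *For $3\le a<a_o$, equation (1) has a non-real periodic solution.*

*Proof.* **Step 1: the range $3\le a\le4$.** Let $u$ be real, respect either barrier, and satisfy (1) at all $v\ne o$. We claim that $\Phi(u)_o>a$.

Put $\tau=|u_o|$. By (H0), $u_w^2\ge a-\tau+\frac12$ for $w\in N$. If $\Phi(u)_o\le a$, then $\tau\le2$ and
$$2\sqrt{a-\tau+\tfrac12}\le a-\tau^2\le4 .$$
Squaring gives $4(a-\tau+\frac12)\le4(a-\tau^2)$. This says $4\tau^2-4\tau+2\le0$, which is impossible. The claim follows, and Lemma 3.2 proves assertion 3 for $3\le a\le4$.

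**Step 2: reduction to one equation.** From now on use the barrier of (H2). For $a\ge4$ and $|t|\le r$, consider the real sequences with $u_o=t$ and $m_v\le\epsilon_vu_v\le r$ for $v\neq o$. By (6), the substitution
$$u_v\mapsto\epsilon_v\sqrt{a+(Bu)_v}\qquad(v\ne o)$$
preserves this set. It contracts the supremum norm by the factor $1/m$. Call its fixed point $u(t,a)$.

Subtracting the equations for two fixed points gives
$$\|u(t,a)-u(t',a')\|\le\max\Big\{|t-t'|,\ \frac{|a-a'|}{2(m-1)}\Big\}.\tag{7}$$
By the implicit function theorem in $\ell^\infty$, $u(t,a)$ is smooth for $a>4$ and $|t|<r$, and it is the locally unique solution of the equations at $v\neq o$ with $u_o=t$. Define
$$g(t,a)=\Phi(u(t,a))_o-a=t^2-a+\sum_{w\in N}b_{ow}|u_w(t,a)| .$$
The elements of $X_a$ that respect the barrier correspond exactly to the zeros of $g(\cdot,a)$.

We have $g(\pm r,a)>0$, and $g(\cdot,4)>0$ by Step 1. Moreover $|u_v(0,8)|<4$ for every $v\ne o$. Indeed, $r=4$ at $a=8$, and equality at $v$ would force the value $4$ at every site reachable from $v$, including $o$. Thus $g(0,8)<0$.

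Let $a_o$ be the least $a\ge4$ with $\min_tg(t,a)\le0$. Then $4<a_o<8$, and $g=g_t=0$ at some point $(t_o,a_o)$ with $|t_o|<r$. Put $\xi=u(t_o,a_o)$. For $4\le a<a_o$ we have $g>0$, so Lemma 3.2 completes the proof of assertion 3.

**Step 3: the adjoint solution.** On $\ell^1(\mathbb Z\setminus\{o\})$ consider the affine map
$$\lambda_w\mapsto\frac1{2\xi_w}\Big(\sum_{v\ne o}\lambda_vb_{vw}-b_{ow}\Big).$$
It contracts by the factor $1/m$. By (H2) it preserves the closed set $\{0\le\lambda_v\le\ell_v\}$. Its fixed point is positive on $N$ by the strict inequality in (H2), and then on $P$ by irreducibility. With $\lambda_o=-1$, equation (3) holds for all $w\ne o$.

Let $\eta=\partial_tu(t_o,a_o)$. This sequence is bounded and has $\eta_o=1$. It solves (2) at every site, because $g_t=0$. Consequently
$$0=\sum_v\lambda_v\big(2\xi_v\eta_v-(B\eta)_v\big)=\sum_w\Big(2\xi_w\lambda_w-\sum_v\lambda_vb_{vw}\Big)\eta_w .$$
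Only the term $w=o$ remains on the right, so (3) also holds at $o$. In particular,
$$|t_o|=\tfrac12\sum_v\lambda_vb_{vo}\le\tfrac13 .$$

Now multiply (3) by $\xi_w$, sum over $w$, and use $(B\xi)_v=\xi_v^2-a_o$. This gives
$$a_o(1-S_o)=\sum_{v\ne o}\lambda_v\xi_v^2-t_o^2\ \ge\ S_o-\tfrac19 .$$
Hence $S_o<1$, and $(a_o,\xi,\lambda)$ is a certificate.

**Step 4: the tangency.** For $v\ne o$, equation (1) gives
$$r-|\xi_v|=\frac{\sum_wb_{vw}(r-\xi_w)}{r+|\xi_v|}\le\frac12\max_{w:\,b_{vw}>0}(r-\xi_w).$$
Therefore, if all paths from $v$ stay in $P$ at steps $1,\dots,k-1$, then
$$0\le r-|\xi_v|\le2^{1-k}r .\tag{8}$$
It follows that $\xi_v\to r$. A bounded solution $\eta'$ of (2) with $\eta'_o=0$ satisfies $\|\eta'\|\le\|\eta'\|/m$, so it vanishes. This proves assertion 1.

Finally, apply (4) to $u(t,a)$:
$$g(t,a)=(t-t_o)^2-Q_o(u(t,a))-(1-S_o)(a-a_o).\tag{9}$$
Together with (7), this gives $g_{tt}\ge2(1-S_o)$ and $g_a=-(1-S_o)$ at $(t_o,a_o)$. This proves assertion 2. ∎

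**Remark.** By (9), $g(t_o,a)\le0$ for all $a\ge a_o$. Thus, for $a\ge4$, positivity of $g(\cdot,a)$ implies $a<a_o$. A negative value of $g(\cdot,a)$ implies $a>a_o$, by the definition of $a_o$.

## 4. Horseshoe thresholds in Hénon-type maps

For a map $f$, let $K$ be the set of real points with bounded full orbit. We use the following criterion of Churchill, Franke and Selgrade [11], in the form used by Arai [12]. If a diffeomorphism is chain recurrent on a compact invariant set, and no nonzero tangent vector over that set has a bounded full orbit, then the set is uniformly hyperbolic.

### 4.1. Maps $f_W$: arbitrary paperfolding templates

Take horizontal coordinates $x_1,\dots,x_{n_u}$ and vertical coordinates $z_1,\dots,z_{n_s}$. Following [1], the fold with crease $x_i=0$ and stacking direction $z_j$ is realized by
$$F_i^j:\ (x_i,z_j)\mapsto(a-x_i^2-z_j,\ x_i),$$
with all other coordinates unchanged.

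A *template* is a word $W=((i_1,j_1),\dots,(i_n,j_n))$ that uses every coordinate. Its map is
$$f_W=F_{i_n}^{j_n}\circ\dots\circ F_{i_1}^{j_1}.$$
Repeated creases are allowed. We call $W$ *irreducible* if the bipartite graph with edges $x_{i_k}z_{j_k}$ is connected. Otherwise $f_W$ is a Cartesian product of maps with irreducible templates.

Extend $W$ periodically to $\mathbb Z$. Let $\alpha(k)>k$ be the next fold with the same crease as fold $k$. Let $\beta(k)<k$ be the previous fold with the same stacking direction. Both $\alpha$ and $\beta$ are permutations of $\mathbb Z$ that commute with translation by $n$.

Along an orbit, let $-u_k$ be the value of $x_{i_k}$ just before fold $k$. At that moment $z_{j_k}=-u_{\beta(k)}$, and the fold changes $x_{i_k}$ to $-u_{\alpha(k)}$. Hence
$$u_k^2=a+u_{\alpha(k)}+u_{\beta(k)} .\tag{10}$$
Conversely, the same rules recover an orbit from any solution of (10), over $\mathbb R$ or $\mathbb C$. Thus $f_W|_K$ is conjugate to $\sigma^n|_{X_a}$, and bounded tangent orbits correspond to bounded solutions of (2).

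From the site $k$ one reaches $k+n$ by steps $\alpha$, and $k-n$ by steps $\beta$. One therefore reaches every fold that shares a coordinate with fold $k$. So the matrix $B$ of (10) is irreducible whenever $W$ is.

Let $p$ be the fixed point corresponding to $u\equiv r$.

**Theorem 4.1.** *For every irreducible template $W$ with $n$ folds, there is $a_*\in(4,8)$ such that $f=f_W$ has the following properties.*

**(i)** *If $a>a_*$, then $K$ is uniformly hyperbolic with unstable dimension $n_u$, and $f|_K$ is conjugate to the full shift on $2^n$ symbols.*

**(ii)** *If $a=a_*$, then $f|_K$ is a non-expansive factor of that shift. The coding is one-to-one except over at least one and at most $n$ orbits homoclinic to $p$, where it is two-to-one. Along these orbits the tangent spaces of $W^s(p)$ and $W^u(p)$ meet in a line. These tangencies are quadratic and unfold generically, in the sense of Proposition 2.*

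**(iii)** *If $a<a_*$, then $f$ has a non-real periodic point, and some iterate $f^k$ has fewer than $2^{nk}$ real fixed points.*

*In particular, $f|_K$ is conjugate to the full shift on $2^n$ symbols if and only if $a>a_*$.*

*Proof.* **Conditions (H0)–(H2).** Fix $o$, so that $N=\{\alpha(o),\beta(o)\}$. If $v<o$, then $\beta(v)<o$ and $\beta(v)\ne\beta(o)$, so $\beta(v)\in P$. Likewise $\alpha(v)\in P$ if $v>o$. Thus every $v\ne o$ has at most one neighbor outside $P$.

If $v=\beta(o)$, then $\alpha(v)$ equals neither $v$ nor $\alpha(o)$, so $\alpha(v)\notin N$. The case $v=\alpha(o)$ is symmetric. This proves (H0).

The constant $m_v=1$ is a barrier at $a=3$, where $r=3$. The constant $m_v=\frac32$ is a barrier at $a=4$, where $r<3.24$. The inequalities in (H2) hold with $\ell_v=\frac13$.

**Assertions (i) and (ii).** Proposition 2 supplies a certificate at every site. Put $a_*=\max_o a_o$. Proposition 1 and the criterion above give the coding and the hyperbolicity.

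At $p$, equation (2) reads $\eta=B\eta/(2r)$ with $r>1$. It has no nonzero bounded solution on $\mathbb Z$, so $p$ is hyperbolic. On the half-line $k\ge1$ it has exactly one bounded solution for each choice of the $n_s$ vertical coordinates. The stable dimension is therefore $n_s$ at $p$. For $a>a_*$ it is $n_s$ throughout $K$, by transitivity.

Along an orbit homoclinic to $p$, the vectors with bounded full orbit form the intersection of the tangent spaces of $W^s(p)$ and $W^u(p)$. The remaining claims in (ii) now follow from Proposition 2.

**Assertion (iii) for $a\ge3$.** Apply Proposition 2 at a site with $a_o=a_*$ to obtain a non-real periodic solution. Let $L=nk$ be a period of it. The $L$-periodic solutions satisfy $L$ quadratic equations with no common zero at infinity. By Bézout's theorem there are at most $2^L$ of them, so fewer than $2^L$ are real. This count applies to every $a$. It remains to find a non-real periodic solution when $a<3$.

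**Assertion (iii) for $a<3$.** Let $T$ be the full orbit of $0$ under $\alpha^{-1}\beta$. Put
$$N'=\beta(T)=\alpha(T),\qquad P'=\mathbb Z\setminus(T\cup N').$$
Applying $\beta$ and $\alpha^{-1}$ alternately produces a strictly decreasing sequence, so $T\cap N'=\emptyset$. Both neighbors of a site in $T$ lie in $N'$, and no other site has a neighbor in $N'$. The three sets have a common period $L\in n\mathbb Z$, and we work on $\mathbb Z/L$.

For $0<h<1$, replace $a$ in (10) by $a-ih$ on $T$ and by $a+ih$ elsewhere. Require $u_v$ to lie in the closed first quadrant on $P'$, the second on $T$, and the third on $N'$. Require also $|u_v|\le R$, where $R^2\ge|a|+1+2R$.

The right side of the equation then has negative imaginary part on $T$ and positive imaginary part elsewhere. Each equation has a square root in the interior of the prescribed quadrant, depending continuously on $u$. Brouwer's theorem gives a solution $u^h$. Taking imaginary parts, with $\eta^h_v=|\operatorname{Im}u^h_v|>0$, yields
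$$2|\operatorname{Re}u^h_v|\,\eta^h_v=h+(B\eta^h)_v .$$

Normalize $\eta^h$ and let $h\to0$ along a subsequence. We obtain a periodic solution $u$ of (10) and a nonzero vector $\eta\ge0$ with $(B\eta)_v\le2|\operatorname{Re}u_v|\eta_v$.

Suppose that $u$ is real. Irreducibility gives $\eta>0$, and hence $u_v\ne0$ for every $v$. Thus $u>0$ on $P'$ and $u<0$ on $T\cup N'$. The equation on $T$ shows that $a>0$. Define a nonzero vector $\zeta\ge0$ by
$$\zeta_v=r-u_v\quad(v\notin N'),\qquad \zeta_v=\psi(|u_v|)\quad(v\in N'),\qquad\text{where }\ \psi(y)=\frac{r^2-y^2}{2y}.$$
For $v\notin T$ we have $(B\zeta)_v=r^2-u_v^2\ge2|u_v|\zeta_v$.

For $v\in T$, put $\tau=|u_v|$ and $y=(a-\tau^2)/2>0$. Then $y$ is the mean of $|u_{\alpha(v)}|$ and $|u_{\beta(v)}|$. Since $\psi$ is convex and $r+y=(r^2-\tau^2)/2$,
$$(B\zeta)_v\ge2\psi(y)=\frac{(r-y)(r-\tau)}{2y}\,\zeta_v .$$
From $a=2y+\tau^2$ we get $y+\tau\le(a+1)/2$. The inequality of arithmetic and geometric means gives $y\tau\le(a/3)^{3/2}\le a/3$. Therefore
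$$(r-y)(r-\tau)-4y\tau=r^2-r(y+\tau)-3y\tau\ \ge\ \frac{r(3-a)}2>0 .$$
Thus $(B\zeta)_v>2|u_v|\zeta_v$ on $T$.

Choose $\theta>0$ so that $\chi=\theta\eta-\zeta$ is nonnegative and vanishes somewhere. Then $(B\chi)_v\le2|u_v|\chi_v$ for all $v$, with strict inequality on $T$. Irreducibility forces $\chi\equiv0$, which contradicts the strict inequality. Hence $u$ is not real. ∎

**Remark.** For $n_u=n_s=1$, the map $f_W$ is an iterate of the area-preserving Hénon map, whose threshold theorem is due to Arai and Ishii [6].

### 4.2. Maps $f_{\rm II}$ and $f_{\rm IV}$: folds with a common stacking direction

Let $f_d=F^1_d\circ\dots\circ F_1^1$ on $\mathbb R^{d+1}$, where $d\ge2$. Then $f_2=f_{\rm II}$ and $f_3=f_{\rm IV}$, with all the parameters $a_i$ of [1] equal to $a$. The recurrence is
$$u_k^2=a+u_{k+d}+u_{k-1}.\tag{11}$$
So $f_d$ is the $d$-th iterate of a shift-like map in the sense of [10]. Denote its threshold by $a_*(d)$.

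**Theorem 4.2.** *The thresholds satisfy*
$$7.4<a_*(2)<7.6,\qquad 7.85<a_*(3)<7.95,\qquad 8-24\cdot2^{-d}\le a_*(d)<8 .$$
*In particular, the upper bound $8$ in Theorem 4.1 cannot be lowered.*

*Proof.* All sites are equivalent, so take $o=0$ and $N=\{d,-1\}$.

The steps in (11) are $+d$ and $-1$. A path of positive length from $N$ to $N\cup\{0\}$ therefore has at least $d$ steps. At the threshold, (8) gives
$$r(r-2)=a_*(d)\ge|\xi_d|+|\xi_{-1}|\ge2r(1-2^{1-d}).$$
Thus $r\ge4-2^{2-d}$, and $a_*(d)\ge8-6(4-r)\ge8-24\cdot2^{-d}$.

For the other bounds we use the remark after Proposition 2. In the paired statements below, the first number refers to $d=2$ and the second to $d=3$.

**Lower bounds.** Suppose that $g(t,a)\le0$ at $a=7.4$ or $7.85$, where $r<3.9$ or $3.98$. Write $u=u(t,a)$. The infimum $\mu>1$ of $u$ over $P$ satisfies $\mu^2\ge a-r+\mu$, so $\mu\ge2.4$ or $2.5$.

Every site with both neighbors in $P$ then has $|u_v|\ge3.49$ or $3.58$. This includes both sites of $N$. Hence $g\le0$ implies $t\ge-0.65$ or $-0.84$. Successive substitution in (11) gives the following bounds.

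* For $d=2$: $u_{\pm3}\ge2.64$; $\ u_1,u_{-2}\ge3.06$; $\ u_4\ge3.67$; $\ |u_2|\ge3.75$; $\ |u_{-1}|\ge3.67$.
* For $d=3$: $u_{\pm4}\ge2.72$; $\ u_1,u_{-3}\ge3.11$; $\ u_5\ge3.76$; $\ u_2\ge3.83$; $\ u_6\ge3.89$; $\ u_{-2}\ge3.75$; $\ |u_3|\ge3.94$; $\ |u_{-1}|\ge3.92$.

In both cases $|u_d|+|u_{-1}|>a$, a contradiction.

**Upper bounds.** Suppose that $g(0,a)\ge0$ at $a=7.6$ or $7.95$, where $r<3.94$ or $4$. Write $u=u(0,a)$. Both $|u_d|$ and $|u_{-1}|$ are at least $a-r$, hence at least $3.66$ or $3.95$. Substitution now gives the following bounds.

* For $d=2$: $u_{\pm3}\le2.81$; $\ u_1,u_{-2}\le3.23$; $\ u_4\le3.79$; $\ |u_2|\le3.83$; $\ |u_{-1}|\le3.75$.
* For $d=3$: $u_{\pm4}\le2.83$; $\ u_1,u_{-3}\le3.29$; $\ u_5\le3.85$; $\ u_2\le3.89$; $\ u_6\le3.98$; $\ u_{-2}\le3.82$; $\ |u_3|\le3.98$; $\ |u_{-1}|\le3.96$.

In both cases $|u_d|+|u_{-1}|<a$, again a contradiction. ∎

### 4.3. Map $f_{\rm III}$: the symplectic doubly folded horseshoe

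With $a_0=a_1=a$, the map $f_{\rm III}$ of [1, 2] sends $(x_k,y_k,x_{k-1},y_{k-1})$ to $(x_{k+1},y_{k+1},x_k,y_k)$, where
$$x_{k+1}=a-x_k^2-x_{k-1}+c(x_k-y_k),\qquad y_{k+1}=a-y_k^2-y_{k-1}-c(x_k-y_k).$$

**Theorem 4.3.** *For every $0<c\le1$ there is a threshold $a_*=a_*(c)$, with*
$$\tfrac54(2+c)^2-1<a_*(c)<\tfrac94(2+c)^2-1,$$
*such that assertions (i)–(iii) of Theorem 4.1 hold for $f_{\rm III}$ with $n=n_u=2$.*

*Proof.* Substitute
$$x_k=\tfrac c2-(1+\tfrac c2)u_{k,0},\qquad y_k=\tfrac c2-(1+\tfrac c2)u_{k,1}.$$
The equations become
$$u_{k,j}^2=\hat a+b\,(u_{k+1,j}+u_{k-1,j})+\gamma\,u_{k,1-j},$$
where
$$\hat a=\frac{4(a+1)}{(2+c)^2}-1,\qquad b=\frac2{2+c}\in[\tfrac23,1),\qquad\gamma=2-2b\in(0,b].$$
With $v=2k+j$, this is (1) with $n=2$ and parameter $\hat a$. The matrix is irreducible, and $r$ now refers to $\hat a$.

By symmetry take $o=(0,0)$. Then $N=\{(\pm1,0),(0,1)\}$, and (H0) holds. Apart from $o$, the sites with a neighbor outside $P$ are those of $N$, together with $(\pm2,0)$ and $(\pm1,1)$.

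**Condition (H1).** Take $m_v=0$ on $N$, $\frac12$ at $(\pm1,1)$, $2$ at $(\pm2,1)$, and $1$ elsewhere. At $\hat a=r=3$, the left side of (6) is bounded below as follows.

| Site | Lower bound |
|---|---|
| $N$ | $0$ |
| $(\pm1,1)$ | $5b-3\ge\frac13$ |
| $(\pm2,0)$ | $3-2b\ge1$ |
| $(\pm2,1)$ | $5-b/2>4$ |
| all others | $3$ |

**Condition (H2).** Take $m_v=b+\frac12$ at $(\pm1,1)$, $2.6$ at $(\pm2,1)$, and $\frac32$ elsewhere. At $\hat a=4$, where $r<3.24$, the corresponding bounds are as follows.

| Site | Lower bound |
|---|---|
| $(\pm1,0)$, $(\pm2,0)$ | $4-1.74b>\frac94$ |
| $(0,1)$ | $4-2.16+\frac{14}9>\frac94$ |
| $(\pm1,1)$ | $5.84b-2.48\ge(b+\frac12)^2$ |
| $(\pm2,1)$ | $7-b(1-b)>2.6^2$ |
| all others | $4$ |

The third inequality holds at $b=\frac23$ and at $b=1$, and hence between them by convexity.

Put $\ell_{k,0}=b/3$ and $\ell_{k,1}=\gamma/3$. The required inequalities on $P$ reduce to
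$$(2b^2+\gamma^2)/3\le b\quad(j=0),\qquad m_w\ge3b/2\quad(j=1).$$
Those on $N$ reduce to $(b^2+\gamma^2)/3<b$ and $2b\gamma/3<\gamma$. All of these hold.

The proof of Theorem 4.1 now gives a threshold for $\hat a$ in $(4,8)$. It gives (i) and (ii), and also (iii) for $\hat a\ge3$.

If $\hat a<3$, the polynomial $z^2+2z+4-\hat a$ has two non-real roots $z_0,z_1$. They satisfy $z_0^2=\hat a+2z_1$ and $z_1^2=\hat a+2z_0$. Assigning them according to the parity of $k+j$ gives a non-real periodic solution. ∎

**Remark.** For $0<c\le1$, the Type A conditions of [1, 2] require $a>43$ even for a topological horseshoe. Theorem 4.3 gives $a_*(c)<19.25$ throughout this range.

### 4.4. Maximal entropy

**Theorem 4.4.** *Let $f$ be $f_d$ with $n=d\ge2$, or $f_{\rm III}$ with $n=2$ and $0<c\le1$. Then $h_{\rm top}(f|_K)=n\log2$ for $a\ge a_*$, and $h_{\rm top}(f|_K)<n\log2$ for $a<a_*$.*

The proof follows the planar strategy of Bedford, Lyubich and Smillie [13]: maximal real entropy forces every bounded complex orbit to be real.

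*Proof.* For $a\ge a_*$, the map $f|_K$ is an at most two-to-one factor of the full shift. Its entropy is therefore $n\log2$ [19].

Let $D$ be the dimension of the phase space. The map $f$ has degree $2$. Its indeterminacy set at infinity is given by the vanishing of the $n$ horizontal coordinates. That of $f^{-1}$ is given by the vanishing of the vertical coordinates. For $f_d$, the latter holds because the only term of degree $2^d$ in the inverse is a power of $z_1$. The two sets are disjoint, so $f$ is a regular automorphism of $\mathbb C^D$.

We use the following results of Sibony [14] and de Thélin [15].

* The Green functions $G^\pm\ge0$ are continuous and plurisubharmonic. They vanish exactly at the points with bounded forward, respectively backward, orbit.
* The function $G=\max(G^+,G^-)$ equals $\log\|z\|+O(1)$ at infinity.
* Put $\omega_\pm=dd^cG^\pm$. Then $\omega_+^n$ is supported on $\{G^+=0\}$, and $\omega_-^{D-n}$ on $\{G^-=0\}$.
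* The measure $\nu=\omega_+^n\wedge\omega_-^{D-n}$ is the unique measure of maximal entropy, and its entropy is $n\log2$.

Put $\omega=dd^cG$. Błocki's formula for the maximum of two locally bounded plurisubharmonic functions [17] states that
$$\omega^D=\omega\wedge\sum_{j=0}^{D-1}\omega_+^j\wedge\omega_-^{D-1-j}-\sum_{j=1}^{D-1}\omega_+^j\wedge\omega_-^{D-j}.$$
The support properties give $\omega_+^{n+1}=0$ and $\omega_-^{D-n+1}=0$. Only the terms $j=n-1,n$ survive in the first sum, and only $j=n$ in the second. Moreover $G=G^-$ on the support of $\omega_+^n$, and $G=G^+$ on the support of $\omega_-^{D-n}$. Each surviving term therefore equals $\nu$, and $\omega^D=\nu+\nu-\nu=\nu$.

Suppose now that $h_{\rm top}(f|_K)=n\log2$. Metric entropy is upper semicontinuous for $C^\infty$ maps [16], so the compact set $K$ carries a measure with this entropy. By uniqueness this measure is $\nu$. Hence $\operatorname{supp}\nu$ lies in a real cube $[-R,R]^D$.

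Let $\varphi(z)$ be the maximum over $j$ of the Green function of $[-R,R]$ evaluated at $z_j$. This function is continuous and plurisubharmonic. It vanishes exactly on the cube and equals $\log\|z\|+O(1)$ at infinity.

For $0<\delta<1$, we have $(1-\delta)\varphi\le G$ on $\operatorname{supp}\nu$ and outside a large ball. Since $\omega^D=0$ off $\operatorname{supp}\nu$, the comparison principle [18] extends this inequality to all of $\mathbb C^D$. Thus every point with $G=0$ is real, and in particular every periodic point is real. Assertion (iii) then forces $a\ge a_*$. ∎

## 5. Conclusion

For every irreducible paperfolding template, the full horseshoe exists on exactly one half-line of parameters, and it is uniformly hyperbolic there. The half-line begins at a homoclinic tangency whose symbols are explicit. This settles the hyperbolicity question of [1] for $f_{\rm II}$ and $f_{\rm IV}$ with equal parameters, on the largest possible range. For $0<c\le1$ it also confirms the first-tangency picture suggested in [2].

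We have not determined the thresholds for unequal parameters $a_i$, or for $f_{\rm III}$ with $c>1$, which includes the passage to the Type B horseshoe. Proposition 1 does not depend on the signs of the tangent orbit, so it applies at stronger coupling whenever certificates can be found. For templates whose maps are not regular automorphisms, Theorem 4.1 shows that periodic orbits are missing below $a_*$, but we have not proved that the entropy drops.
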